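# Vertex cover algebras of unimodular hypergraphs have relation type at most three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herzog, Hibi and Trung proved that all weighted vertex cover algebras of a hypergraph are generated in degree one if and only if the hypergraph is unimodular. We prove that their defining relations are then generated in degrees at most three, and that this bound is sharp. More generally, the toric ideal of every lattice polytope defined by a totally unimodular matrix is generated in degrees at most three. This extends the known theorem for flow polytopes. We also show that a single excluded minor governs when quadrics suffice, and we prove a conjecture of Koyama, Ogawa and Takemura.

## 1. Introduction

Let Δ be a hypergraph on {1,…,n} whose edges are nonempty and pairwise incomparable. Let $M_\Delta$ be its edge-vertex incidence matrix. We call Δ *unimodular* if $M_\Delta$ is totally unimodular (TU).

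Given positive integer weights $w=(w_F)_{F\in\Delta}$, a *k-cover* is a vector $c\in\mathbb N^n$ with $M_\Delta c\ge kw$. In the polynomial ring $R=K[x_1,\dots,x_n]$ over a field, put $I(\Delta,w)=\bigcap_F(x_i:i\in F)^{w_F}$. The *vertex cover algebra*
$$A(\Delta,w)=\bigoplus_{k\ge0}I(\Delta,w)^{(k)}t^k$$
is spanned by the monomials $x^ct^k$ with $c$ a $k$-cover.

A standard graded $R$-algebra $R[T_1,\dots,T_q]/\mathcal J$ has *relation type at most d* if $\mathcal J$ is generated in $T$-degrees at most $d$.

### Previous results

Herzog, Hibi and Trung [HHT], building on a theorem of Baum and Trotter, proved that $A(\Delta,w)$ is standard graded for all $w$ if and only if Δ is unimodular. Their theorem does not address relations.

Constant bounds on the degrees of relations are known for particular classes of TU systems.

* **Quadrics** suffice for alcoved polytopes [LP] and for the algebra of basic covers of a bipartite graph [CV].
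* **Cubics** suffice for Birkhoff polytopes. This was conjectured by Diaconis and Eriksson and proved by Yamaguchi, Ogawa and Takemura [YOT]. Domokos and Joó [DJ] extended it to all flow polytopes; see also [KOT].
* Mori, Motomura, Ohsugi and Tsuchiya [MMOT] related the cubic bound to earlier work of Asratian on edge colourings. They also extended it to matching polytopes of line perfect graphs.

For arbitrary TU matrices, the bounds I know depend on the dimension or on the matrix. They come from regular unimodular triangulations [HPPS] and from Markov complexity [KOT].

### New results

**Theorem 1.** Let Δ be a hypergraph.

**(a)** If Δ is unimodular, then for every $w$ the algebra $A(\Delta,w)$ is standard graded and has relation type at most 3. This bound is attained. The relation type is at most 2 if the matroid of the rows of $\binom{M_\Delta}{I_n}$ has no $M^*(K_{3,3})$ minor.

**(b)** If Δ is not unimodular, there is a single $w$ with $1\le w_F\le 3|F|/2$ such that, for every $k\ge2$, the ideal $I(\Delta,w)^{(k)}$ is not contained in the integral closure of $I(\Delta,w)^k$.

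**(c)** If all subdeterminants of $M_\Delta$ have absolute value at most 2, then every $A(\Delta,w)$ is generated in degrees at most 2.

Part (a) is the main result. Parts (b) and (c) are short complements, derived from theorems of Camion and of Veselov and Chirkov. Together, (a) and (b) strengthen both directions of the theorem of [HHT]. The equality $I^{(2)}=I^2$ for an explicit finite set of weights forces all vertex cover algebras of Δ to be standard graded of relation type at most 3.

Part (a) comes from a theorem on polyhedra. A *d-move* on a tuple of vectors replaces at most $d$ of its members and preserves the sum. The toric ideal of a lattice polytope $P$ is generated in degrees at most $d$ exactly when any two tuples of lattice points of $P$ with the same length and sum are connected by $d$-moves within $P$ [St, Chapter 5].

**Theorem 2.** Let $N$ be a TU matrix.

**(a)** Let $b$ be integral and $P=\{x:Nx\ge b\}$. Any two $k$-tuples of lattice points of $P$ with the same sum are connected by 3-moves through such tuples. In particular, if $P$ is bounded, its toric ideal is generated in degrees at most 3.

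**(b)** Suppose $N$ has full column rank. The toric ideals of all polytopes $\{x:l\le Nx\le u\}$, with $l,u$ integral, are generated by quadrics if and only if the matroid of the rows of $N$ has no $M^*(K_{3,3})$ minor.

As an application we prove a conjecture from [KOT, §3.1].

**Theorem 3.** Let $D$ be the vertex-edge incidence matrix of $K_5$. For every $b$, the toric ideal of $\{x\in\mathbb N^{10}:Dx=b\}$ is generated by quadrics.

The proof of Theorem 2 first reduces to cells of a hyperplane subdivision, an idea of Haase and Paffenholz [HP] also used by Lenz [Le]. This turns the degree bound into a minor-closed property of regular matroids. We show that the property survives Seymour's sums, by lifting moves as in Sullivant's toric fibre products [Su], and then treat the building blocks.

### Results used

We use standard matroid theory [Ox] and the following theorems.

**Seymour [Se].** Every regular matroid can be constructed by 1-, 2- and 3-sums from matroids that are isomorphic to minors of it and are each graphic, cographic or isomorphic to $R_{10}$.

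**Domokos–Joó [DJ, Proposition 2.2 and Theorem 9.3].** Consider the polytope of flows in a directed graph with prescribed integral excesses at the vertices and integral lower and upper bounds on the arcs. Its toric ideal is generated in degrees at most 3.

**Veselov–Chirkov [VC, Theorem 1].** Let $N$ be an integer matrix with $n$ columns and rank $n$, whose $n\times n$ minors have absolute value at most 2. If $b$ is integral and $\{x:Nx\le b\}$ is full-dimensional, then it contains a lattice point. We use this only for Theorem 1(c).

## 2. Balanced tuples

A finite family $U=(u_e)_{e\in E}$ of real vectors is a *unimodular system* if every $u_e$ is an integer combination of every basis of $\operatorname{span}U$ chosen from $U$. Subfamilies are unimodular, as are images modulo the span of a subfamily.

Let $L(U)$ be the group of linear functions on $\operatorname{span}U$ that are integral on $U$. We write $x(e)=x(u_e)$ and regard $L(U)$ as a subgroup of $\mathbb Z^E$. Unimodularity is equivalent to the following statement:

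> A linear function that is integral on some basis chosen from $U$ belongs to $L(U)$.

The matroids of unimodular systems are the regular matroids. Reduction of $U$ modulo $2\mathbb ZU$ represents the same matroid over $\mathbb F_2$. By Camion's uniqueness theorem [Ox, §10.1], two unimodular systems with the same matroid differ only by a linear isomorphism and sign changes of vectors.

A tuple $(x_1,\dots,x_k)$ in $L(U)$ is *balanced* if $|x_i(e)-x_j(e)|\le1$ for all $i,j,e$. In that case the multiset of values at $e$ is determined by $k$ and their sum. Consequently, replacing a subtuple of a balanced tuple by a balanced tuple of the same length and sum preserves balance.

For $p\in L(U)\otimes\mathbb R$, define the *cell*
$$C(p)=\{x\in L(U):\lfloor p(e)\rfloor\le x(e)\le\lceil p(e)\rceil\text{ for all }e\}.$$
A $k$-tuple with sum $s$ is balanced if and only if its members lie in $C(s/k)$.

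**Lemma 4.** We have $p\in\operatorname{conv}C(p)$. Every tuple in $L(U)$ can be made balanced by 2-moves that never enlarge any interval $[\min_i x_i(e),\max_i x_i(e)]$.

*Proof.* The inequalities defining $C(p)$ define a real polytope containing $p$. Each vertex is integral on a basis chosen from $U$, so it lies in $L(U)$. This proves the first assertion.

If $|x_i(e)-x_j(e)|\ge2$ for some $e$, choose $z\in C((x_i+x_j)/2)$ and replace $x_i,x_j$ by $z,\ x_i+x_j-z$. In every coordinate, the new values are the floor and ceiling of the old average. No interval grows, and $\sum_{i,e}x_i(e)^2$ strictly decreases. So the process terminates. ∎

For $d\ge2$, say that $U$ has **property $Q_d$** if any two balanced tuples of the same length and sum are connected by $d$-moves through balanced tuples. This property depends only on the matroid of $U$.

**Lemma 5.** Property $Q_d$ is closed under taking minors.

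*Proof.* The lattice of the contraction of $e$ is $\{x\in L(U):x(e)=0\}$. If the sum of a balanced tuple vanishes at $e$, so does each member. This proves closure under contraction.

Let $U'$ be a subfamily of $U$. The restriction $L(U)\to L(U')$ is surjective, because a basis of $U'$ extends to one of $U$. Lift two balanced tuples with equal sums from $L(U')$ to $L(U)$. Adjust one member by an element of the kernel so that the lifted sums agree.

Balance both lifts by Lemma 4. Their restrictions stay balanced throughout. Now connect the resulting tuples using $Q_d$, and restrict the whole sequence to $U'$. ∎

**Lemma 6.** For $M(K_r)$, a balanced tuple is determined up to order by its length and sum. Every graphic matroid has $Q_2$, and every cographic matroid has $Q_3$.

*Proof.* The lattice of $M(K_r)$ is $\{y\in\mathbb Z^r:y_r=0\}$, with values $y_a-y_b$ on the edges. The difference $z$ of two members of a balanced tuple satisfies $z_r=0$ and $|z_a-z_b|\le1$. Hence $z\ge0$ or $z\le0$.

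The tuple can therefore be sorted so that every coordinate is nondecreasing. The sum determines the multiset in each coordinate, so it determines the sorted tuple. Transpositions are 2-moves, so $M(K_r)$ has $Q_2$. By Lemma 5, so does every graphic matroid.

The lattice of $M^*(G)$ consists of the integer circulations on an orientation of $G$. Its cells are, up to translation, the sets of lattice points of flow polytopes. The theorem of Domokos and Joó gives $Q_3$. ∎

## 3. Sums of matroids

Let $\mathcal M_1,\mathcal M_2$ be binary matroids on $E_1,E_2$. Suppose that $T=E_1\cap E_2$ is empty, or is one element that is a loop of neither matroid, or is a three-element circuit of both.

Their *sum* is the binary matroid on $(E_1\cup E_2)\setminus T$ whose cycles are the sets $Z_1\triangle Z_2$ avoiding $T$, where $Z_i$ is a cycle of $\mathcal M_i$. Here a cycle is a disjoint union of circuits. This definition includes Seymour's 1-, 2- and 3-sums.

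**Proposition 7.** If $\mathcal M_1$ and $\mathcal M_2$ are regular and have $Q_d$, then their sum is regular and has $Q_d$.

*Proof.* Represent $\mathcal M_i$ by a unimodular system $U_i$ spanning $V_i$. If $|T|=3$, change signs so that the three vectors of $T$ sum to zero in each system. Identify the two copies of $G=\operatorname{span}T$. This gives a system $U=U_1\cup U_2$ in a space $V_1+V_2$ with $V_1\cap V_2=G$.

*Step 1: $U$ is unimodular.* Let $x$ be a linear function integral on a basis $B=B_1\sqcup B_2$, where $B_i\subseteq U_i$. Put $W_i=G\cap\operatorname{span}B_i$. Expanding vectors in $B$ gives
$$V_1=\operatorname{span}B_1\oplus W_2,\qquad V_2=\operatorname{span}B_2\oplus W_1,\qquad G=W_1\oplus W_2.$$
Since $B_i\cup T$ spans $V_i$, it suffices to show that $x$ is integral on $T$. This is clear if $W_1=0$ or $W_2=0$, since then some $B_i$ spans $V_i$.

Otherwise $|T|=3$ and both $W_i$ are lines. The image of $U_i$ in the line $V_i/\operatorname{span}B_i$ is unimodular, so its nonzero vectors agree up to sign. Three such vectors cannot sum to zero. Thus some $t_i\in T$ lies in $\operatorname{span}B_i$, and $x(t_i)$ is an integer. We have $t_1\ne t_2$ because $W_1\cap W_2=0$. Hence $x$ is integral on all of $T$.

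*Step 2: the sum is a restriction of the matroid of $U$.* Since $\mathbb ZU_i\cap G=\mathbb ZT$, every integer relation on $U$ is the sum of an integer relation on $U_1$ and one on $U_2$. Reducing modulo 2, the cycles of the matroid of $U$ are exactly the sets $Z_1\triangle Z_2$. Deleting $T$ therefore gives the sum. By Lemma 5, it remains to prove $Q_d$ for $U$.

*Step 3: lifting moves.* Elements of $L(U)$ are pairs $(x',x'')\in L(U_1)\times L(U_2)$ that agree on $T$. Take a balanced tuple of pairs. Consider a $d$-move on its first components that preserves balance and replaces $(x'_j)_{j\in J}$ by $(z'_j)_{j\in J}$.

The matroid on $T$ is $M(K_r)$ for some $r\le3$. By Lemma 6, there is a permutation π of $J$ with $z'_j|_T=x'_{\pi(j)}|_T$. Replacing the pairs indexed by $J$ with $(z'_j,x''_{\pi(j)})$ is a $d$-move in $L(U)$ that preserves balance.

Thus moves on the first components lift to moves that only permute the second components. The same holds with the components interchanged.

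*Step 4: connecting two tuples.* Let $(x_i)$ and $(y_i)$ be balanced tuples with the same sum. By Step 3, first change the first components to $(y'_i)$, and then change the second components to $(y''_i)$. The result is $(y'_{\sigma(i)},y''_i)_i$ for some permutation σ.

Since $y'_{\sigma(i)}|_T=y''_i|_T=y'_i|_T$, the permutation σ is a product of transpositions of indices with equal restrictions to $T$. Swapping the first components at two such indices is a 2-move that preserves balance. These swaps lead to $(y_i)$. ∎

## 4. The matroid $R_{10}$

The ten vectors $e_i+e_j\in\mathbb R^5$ form a unimodular system. Indeed, a basis corresponds to a connected spanning subgraph of $K_5$ with a single, odd, cycle, and so has determinant ±2.

Put $h=(\frac12,\dots,\frac12)$. The linear map $e_i\mapsto h-e_i$ sends these vectors to the ten 0/1 vectors with three ones, and sends bases to bases of determinant ±3. Reduction modulo 2 gives the usual binary representation of $R_{10}$.

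The lattice of $R_{10}$ is therefore $\mathbb Z^5\cup(\mathbb Z^5+h)$, where $y$ takes the values $y_i+y_j$.

**Proposition 8.** The matroid $R_{10}$ has $Q_3$.

*Proof.* We show that in each cell $C(p)$, tuples of equal length and sum are connected by 3-moves.

*Normalization.* If $p'$ is sufficiently close to $p$, then $C(p)\subseteq C(p')$. Every tuple in $C(p')$ is balanced. So we may assume that none of the numbers $2p_i$ and $p_i\pm p_j$ ($i\ne j$) is an integer. The cell is then constant near $p$, so it affinely spans $\mathbb R^5$ by Lemma 4.

After an integer translation, a permutation of coordinates and possibly negation, we have
$$\tfrac12>p_1>\dots>p_5>-\tfrac12,\qquad p_1+p_5>0.$$
Let $H$ be the graph on {2,3,4,5} whose edges are the pairs with $p_i+p_j>0$. The cell is defined by
$$y_i+y_j\in\{0,1\}\ \text{ if }1\in\{i,j\}\text{ or }ij\in H,\qquad y_i+y_j\in\{-1,0\}\ \text{ otherwise}.$$

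*Points of the cell.* An integer point has at most one positive and at most one negative entry, and these are ±1. So the integer points are:

* $0$ and $e_1$;
* $e_i$, for $i$ adjacent to all other vertices of $H$;
* $e_1-e_j$, for $j$ isolated in $H$.

A half-integer vector with all $|y_i+y_j|\le1$ either has all entries $\pm\frac12$ or equals $\pm(2e_i-h)$. So the half-integer points are:

* $g_S=e_1+\sum_{i\in S}e_i-h$, for $S$ a possibly empty clique of $H$ meeting every edge of $H$;
* $h-e_1$, if $H$ is complete;
* $2e_1-h$, if $H$ has no edges.

The ordering of the $p_i$ leaves eight possibilities for $H$. The six that are neither complete nor edgeless are listed below.

| Edges of $H$ | Points besides $0,e_1$ | Affine relation |
|---|---|---|
| 23 | $e_1-e_4,\ e_1-e_5,\ g_2,\ g_3,\ g_{23}$ | $g_2+g_3+e_1=(e_1-e_4)+(e_1-e_5)+0$ |
| 23, 24 | $e_1-e_5,\ g_2,\ g_{23},\ g_{24}$ | none |
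| 23, 24, 25 | $e_2,\ g_2,\ g_{23},\ g_{24},\ g_{25}$ | $g_{23}+g_{24}+g_{25}=g_2+e_1+e_2$ |
| 23, 24, 34 | $e_1-e_5,\ g_{23},\ g_{24},\ g_{34},\ g_{234}$ | $g_{23}+g_{24}+g_{34}=g_{234}+(e_1-e_5)+0$ |
| 23, 24, 25, 34 | $e_2,\ g_{23},\ g_{24},\ g_{234}$ | none |
| 23, 24, 25, 34, 35 | $e_2,\ e_3,\ g_{23},\ g_{234},\ g_{235}$ | $g_{234}+g_{235}+0=e_1+e_2+e_3$ |

Each of these cells has six or seven points and affinely spans $\mathbb R^5$. Hence every integer affine relation is an integer multiple of the displayed one. Repeating the corresponding 3-move, and reordering, connects any two tuples of equal length and sum.

*The two remaining cells.* Each has the form $\{v_1,\dots,v_6,\ c-v_1,\dots,c-v_6\}$, where the $v_i$ are affinely independent and $\sum v_i=3c$:

* If $H$ is complete, take $c=h$ and $(v_i)=(h,e_1,\dots,e_5)$.
* If $H$ is edgeless, take $c=2e_1-h$ and $(v_i)=(0,\ e_1-h,\ e_1-e_2,\dots,e_1-e_5)$.

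Up to scaling, the only linear relation on the vectors $v_i-c/2$ is that their sum is zero.

For a tuple in the cell, let $m_i$ be the multiplicity of $v_i$ minus that of $c-v_i$. Two tuples of equal length and sum give vectors $m,m'$ with $m-m'=q(1,\dots,1)$. We may assume $q\ge0$, and we use induction on $q$.

If $q=0$, the tuples differ only in pairs $v_i,c-v_i$. Such pairs can be exchanged by 2-moves.

Let $q>0$. For every three-element set $S\subset\{1,\dots,6\}$ we have
$$\sum_{i\in S}v_i=\sum_{i\notin S}(c-v_i).$$
If $m$ has at least three positive entries, apply such a move to the first tuple. It lowers every $m_i$ by one. Otherwise $m$ has at least four nonpositive entries, so $m'$ has at least four negative entries. Then apply such a move in reverse to the second tuple. In either case $q$ decreases by one. ∎

## 5. Proof of Theorem 2

**Theorem 9.** Every regular matroid has $Q_3$. A regular matroid has $Q_2$ if and only if it has no $M^*(K_{3,3})$ minor.

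*Proof.* The first assertion follows from Seymour's theorem, Lemma 6, and Propositions 7 and 8.

The lattice of $M^*(K_{3,3})$ consists of the integer $3\times3$ matrices with zero row and column sums. The six matrices $\Pi-I_3$, with Π a permutation matrix, form a cell. The all-ones matrix has exactly two decompositions into three permutation matrices: the even permutations and the odd ones. They have no common member, so no 2-move connects them. Thus $M^*(K_{3,3})$ fails $Q_2$. By Lemma 5, so does every regular matroid having it as a minor.

Conversely, suppose there is no such minor. Since $R_{10}/e\cong M^*(K_{3,3})$, all of Seymour's building blocks are graphic or cographic. Every matroid is built from 3-connected minors of itself by 1- and 2-sums [Ox, §8.3]. By the theorem of Wagner and Hall, a simple 3-connected graph with no $K_{3,3}$ minor is planar or is $K_5$. For planar $G$, the matroid $M^*(G)$ is graphic. By Lemma 6 and Proposition 7, it therefore remains to prove $Q_2$ for $M^*(K_5)$.

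Since $Q_3$ holds, it suffices to connect two balanced triples of circulations on $K_5$ with the same sum $s$.

If $3\mid s(e)$ for some edge $e$, all six circulations agree at $e$. Subtracting one of them from all six gives circulations on the planar graph $K_5-e$, where $Q_2$ holds.

Otherwise choose $\sigma\in\{\pm1\}^{10}$ with $\sigma\equiv s\pmod 3$. The excess of σ at each vertex is divisible by 3 and lies in $\{0,\pm2,\pm4\}$, so it is zero. Hence $f=(s-\sigma)/3$ is an integer circulation. Every balanced triple with sum $s$ has the form $(f+\sigma_1,f+\sigma_2,f+\sigma_3)$, where the $\sigma_i$ have disjoint supports and sum to σ. The moves
$$(f+\sigma_1,f+\sigma_2,f+\sigma_3)\to(f+\sigma_1+\sigma_2,f,f+\sigma_3)\to(f+\sigma,f,f)\tag{1}$$
preserve balance and end at a triple depending only on $s$. ∎

*Proof of Theorem 2.* Let $U$ consist of the rows of $N$, together with the unit vectors if $N$ does not have full column rank. Then $U$ is unimodular and $L(U)=\mathbb Z^n$, where $n$ is the number of columns.

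Take two $k$-tuples of lattice points of $P$ with sum $s$. Lemma 4 balances them by 2-moves without leaving $P$. Since $s/k\in P$ and $b$ is integral, $C(s/k)\subseteq P$. Thus $Q_d$ for $U$ connects the two tuples by $d$-moves within $P$. Theorem 9 now gives (a).

The same argument applies to two-sided constraints, and gives the "if" part of (b). Conversely, each cell is the set of lattice points of a polytope $\{l\le Nx\le u\}$. If all these polytopes have toric ideals generated by quadrics, then $U$ has $Q_2$, and Theorem 9 excludes the minor. ∎

## 6. Proof of Theorem 1

Put $N=\binom{M_\Delta}{I_n}$ and $P_w=\{c:Nc\ge(w,0)\}$. The lattice points of $P_w$ are the 1-covers.

### Part (a)

Here $N$ is TU. If $c$ is a $k$-cover with $k\ge1$, balancing $(c,0,\dots,0)$ writes $c$ as a sum of $k$ points of $C(c/k)\subseteq P_w$. This recovers the standard grading from [HHT].

Write $A(\Delta,w)=R[T_g]/\mathcal J$, where $g$ runs over the minimal 1-covers and $T_g\mapsto x^gt$. Let $\mathcal J_d$ be the ideal generated by the elements of $\mathcal J$ of $T$-degree at most $d$.

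For a 1-cover $c$, choose a minimal 1-cover $g\le c$ and let $\tau(c)$ be the class of $x^{c-g}T_g$ modulo $\mathcal J_d$. The relations of degree one make this independent of $g$. Every monomial of $T$-degree $k\ge1$ has a class of the form
$$x^aT_{g_1}\cdots T_{g_k}\equiv\tau(g_1+a)\,\tau(g_2)\cdots\tau(g_k).$$
A $d$-move on a tuple of 1-covers leaves the product of their τ-values unchanged.

The ideal $\mathcal J$ is spanned by differences of monomials with the same image. Such monomials give tuples of equal length and sum. So Theorem 2(a) gives $\mathcal J=\mathcal J_3$. If there is no $M^*(K_{3,3})$ minor, the proof of Theorem 2 connects these tuples by 2-moves, and $\mathcal J=\mathcal J_2$.

For sharpness, let the vertices be the nine positions of a $3\times3$ array, let the edges be its rows and columns, and take all weights equal to 1. This hypergraph is unimodular. Every 1-cover has coordinate sum at least 3, with equality only for permutation matrices.

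Hence exactly two monomials map to $(\prod x_{ij})t^3$: the product of the three $T_\Pi$ with Π even, and the product with Π odd. They are coprime, so their difference does not lie in $\mathcal J_2$.

### Part (b)

By Camion's criterion [Sc, Theorem 19.3], a 0/1 matrix that is not TU has a nonsingular square submatrix with an even number of ones in each row. Choose such a submatrix of $M_\Delta$, with row set $\mathcal E$ and column set $J$.

Let $S$ be a minimal set of vertices meeting all edges disjoint from $J$. Then $S\cap J=\emptyset$, and each $s\in S$ has an edge $F_s$ with $F_s\cap(J\cup S)=\{s\}$. Put
$$v=\tfrac32\mathbf 1_J+\mathbf 1_S,\qquad w_F=\Big\lfloor\sum_{i\in F}v_i\Big\rfloor.$$
Then $1\le w_F\le3|F|/2$ and $v\in P_w$.

The constraints for the edges in $\mathcal E$, for the edges $F_s$, and for the coordinates outside $J\cup S$ are tight at $v$, and they determine $v$. Let ℓ be the sum of their left-hand sides. It is an integral linear function whose unique minimizer on $P_w$ is the nonintegral point $v$.

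Let $z$ minimize ℓ among the 1-covers, so that $\ell(z)>\ell(v)$. For $k\ge2$, the vector $c=2v+(k-2)z$ is a $k$-cover with $\ell(c)<k\ell(z)$. But $\ell\ge k\ell(z)$ on the Newton polyhedron of $I(\Delta,w)^k$. So $x^c$ is not in the integral closure of that ideal.

### Part (c)

The $n\times n$ minors of $N$ have absolute value at most 2. For $y\in\mathbb Q^n$, let $X(y)$ be the set of rows $a$ of $N$ with $a\cdot y\in\mathbb Z$, and put
$$Z(y)=\{z\in\mathbb R^n:\lfloor Ny\rfloor\le Nz\le\lceil Ny\rceil\}.$$
The affine hull of $Z(y)$ is $y+X(y)^\perp$.

*Claim 1. If $Z(y)$ has no lattice point, then $u\cdot y\notin\mathbb Z$ for some $u\in\mathbb Z^n\cap\operatorname{span}X(y)$.*

Suppose there is no such $u$. Since $\mathbb Z^n\cap\operatorname{span}X(y)$ is a direct summand of $\mathbb Z^n$, the affine hull contains a lattice point $z_0$. Let the $r$ columns of Γ be a basis of $\mathbb Z^n\cap X(y)^\perp$. If $r=0$, then $z_0\in Z(y)$.

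If $r>0$, use coordinates $z=z_0+\Gamma\xi$. Then $Z(y)$ is full-dimensional, with constraint rows $\pm N\Gamma$ and integral right-hand side. Complete Γ to a matrix in $GL_n(\mathbb Z)$, and adjoin a basis of $X(y)$ to any $r$ rows of $N$. The product is block triangular. So each $r\times r$ minor of $N\Gamma$, multiplied by a nonzero integer, is an $n\times n$ minor of $N$ up to sign, or is zero. The Veselov–Chirkov theorem gives a lattice point in $Z(y)$. This proves the claim.

*Claim 2. At least one of $Z(y)$ and $Z(2y)$ contains a lattice point.*

Otherwise take $u$ for $y$ and $u'$ for $2y$ as in Claim 1. Choose bases $B_1\subseteq B_2\subseteq B$ from $X(y)$, from $X(2y)$ and from all rows of $N$, respectively. We have $\mathbb ZB\cap\operatorname{span}B_i=\mathbb ZB_i$, so neither $u$ nor $u'$ lies in $\mathbb ZB$.

The group $\mathbb ZB$ has index at most 2 in $\mathbb Z^n$. Hence $2u\in\mathbb ZB_1$ and $u'-u\in\mathbb ZB_2$. But then
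$$u'\cdot2y=(u'-u)\cdot2y+2u\cdot y\in\mathbb Z,$$
a contradiction.

Now let $c$ be a $k$-cover with $k\ge3$, and put $y=c/k$. Choose $j\in\{1,2\}$ and a lattice point $z\in Z(jy)$. Then
$$Nz\ge\lfloor jNy\rfloor\ge j(w,0),\qquad N(c-z)\ge\lfloor(k-j)Ny\rfloor\ge(k-j)(w,0).$$
So $c$ is the sum of a $j$-cover and a $(k-j)$-cover. Induction on $k$ completes the proof. ∎

## 7. Proof of Theorem 3

Let $\mathcal F=\{x\in\mathbb N^{10}:Dx=b\}$. The columns of $D$ form a unimodular system by §4. So $\ker_{\mathbb Z}D$ is the lattice $L(U)$ of the dual unimodular system, and $\mathcal F$, if nonempty, is the set of nonnegative points in one of its cosets.

Balance is invariant under translation. By Lemma 4 and Theorem 9, it suffices to connect two balanced triples in $\mathcal F$ with the same sum $s$ by 2-moves in $\mathcal F$. These moves need not preserve balance.

If no coordinate of $s$ is divisible by 3, choose $\sigma\in\{\pm1\}^{10}$ congruent to $s$ modulo 3. Every entry of $D\sigma$ is divisible by 3 and lies in $\{0,\pm2,\pm4\}$. Hence $D\sigma=0$, and the moves (1) connect the triples.

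Otherwise we may assume $3\mid s_{45}$. All six points then have $x_{45}=s_{45}/3$. The map
$$x\longmapsto\begin{pmatrix}x_{14}&x_{24}&x_{34}\\x_{15}&x_{25}&x_{35}\\-x_{23}&-x_{13}&-x_{12}\end{pmatrix}$$
identifies the integer solutions of $Dx=b,\ x_{45}=s_{45}/3$ with the integer matrices having certain fixed row and column sums. Nonnegativity of $x$ bounds the first two rows from below and the third row from above. Let Σ be the matrix corresponding to $s$.

If an entry of Σ is divisible by 3, then after translation the triples consist of circulations on the planar graph $K_{3,3}-e$. Property $Q_2$ connects them through balanced triples, which lie in $\mathcal F$.

In the remaining case, each row and column of Σ consists of three nonzero residues modulo 3 with sum zero. So all nine entries are congruent to the same $\varepsilon\in\{\pm1\}$. Let $X_0$ have entries $(\Sigma_{ij}-\varepsilon)/3$. Each member of either triple is $X_0+\varepsilon\Pi$ for a permutation matrix Π. In each position, both $(X_0)_{ij}$ and $(X_0)_{ij}+\varepsilon$ occur, so both satisfy the bound for that position.

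Put $r=3$ if $\varepsilon=1$, and $r=1$ if $\varepsilon=-1$. Consider the nine matrices $Y$ with all row and column sums 1 whose two rows other than row $r$ are unit vectors. They include all permutation matrices. Row $r$ of each $Y$ has entries at most 1, so by the choice of $r$, every $X_0+\varepsilon Y$ corresponds to a point of $\mathcal F$.

Each $Y$ is determined by its two unit rows, which can be chosen independently. Two triples with the same sum have the same multiset of unit vectors in each of these two rows. They are therefore connected by swapping one such row between two members at a time, with row $r$ adjusted accordingly. These are 2-moves in $\mathcal F$. ∎
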